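\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\hull}{\mathbb{I}}

\begin{document}
\title[Total positivity from minors of bounded order]{Total positivity from
minors of bounded order: sharp local tests for matrices and their interval
hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local-to-global principle for total positivity. Fix $k \geq 2$,
and let $A$ be a matrix of any size with positive entries. Suppose that
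every contiguous square submatrix of size at most $k$ has non-negative
determinant after its diagonal is multiplied by $\cos \frac{\pi}{k+1}$.
Then all minors of $A$, of all orders, are positive. The constant is
optimal for every $k$, and there are parallel statements for totally
non-negative matrices. The case $k=2$ consists of the theorems of
Hutchinson [\textit{Trans.\ Amer.\ Math.\ Soc.} 1923] and
Katkova--Vishnyakova [\textit{Linear Algebra Appl.} 2006]. The proof expands
the pivots of a matrix in a branched continued fraction, and shows that
tridiagonal matrices are extremal.

As an application, if the two test matrices of an interval hull are totally
positive of order $k$, then the hull becomes totally positive of all orders
after a relative shrinking by $O(k^{-2})$. We show that the strict forms of
these tests detect exactly the matrices whose total positivity survives
small relative perturbations. We also obtain real-rootedness criteria of
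every order, and a nested family of tests leading from the
Katkova--Vishnyakova criterion to a necessary and sufficient one.
\end{abstract}

\maketitle

\section{Introduction and main results}

A real matrix is \textit{totally positive} ($TP$) if each of its minors is
positive, and \textit{totally non-negative} ($TN$) if none is negative. One
writes $TP_k$ and $TN_k$ when this is required only of the minors of order
at most $k$. Such matrices govern oscillation in mechanics, variation
diminution in approximation theory, and the reality of zeros of polynomials
\cite{ASW,GK,Karlin,Pinkus}, and it is a basic problem to recognize them
from as little information as possible.

Fekete \cite{FP} showed in 1912 that one need only examine the
\textit{contiguous} submatrices, which are those with consecutive rows and
consecutive columns. Schoenberg \cite{S55} extended this to $TP_k$.
Choudhury, Kannan and Khare \cite{CKK} replaced the determinants by the sign
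non-reversal property of Gale and Nikaido \cite{GN}. Extending work of
Garloff \cite{Garloff}, they deduced that a whole interval hull of matrices
is $TP_k$ once two of its members are. In all of these results, a conclusion
about minors of order $k$ requires a hypothesis on submatrices of size $k$.
Thus a test for total positivity involves submatrices as large as the matrix
itself.

There is one well-known exception. In 1923, Hutchinson \cite{Hut} proved
that a polynomial $\sum a_j z^j$ with positive coefficients is real-rooted
if $a_j^2 \geq 4 a_{j-1} a_{j+1}$ for all $j$. Craven and Csordas \cite{CC}
found a version for arbitrary matrices, with $4.0796\ldots$ in place of $4$.
The best constant, conjectured by Dimitrov and Pe\~na \cite{DP}, was found
by Katkova and Vishnyakova:

\begin{theorem}[\cite{KV}]\label{Tkv}
A matrix $(a_{ij})$ with positive entries is totally positive if
\[
a_{ij} a_{i+1,j+1} \geq 4 a_{i,j+1} a_{i+1,j} \qquad \text{for all } i,j.
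\]
No smaller constant works for all sizes.
\end{theorem}

Here a margin in the $2 \times 2$ minors controls the minors of all orders.
The margin is large, however, and one would like to reduce it by looking at
somewhat larger submatrices. Fallat, Gupta and Johnson \cite{FGJ} sought
extensions of Theorem~\ref{Tkv} through compound matrices and Dodgson
condensation, and obtained a criterion for passing from $TP_k$ to
$TP_{k+2}$. For polynomials, the constant $4$ can be lowered if the
quotients $a_j^2/(a_{j-1}a_{j+1})$ are also bounded above \cite{NV}; see
\cite{KSV} for a sense in which Hutchinson's inequalities are maximal. We
know of no analogue of Theorem~\ref{Tkv} for minors of any order $k \geq 3$.

In this paper we find the analogue for every $k$, with its best constant.
The margin that is needed tends to zero as $k$ grows. Consequently,
\textit{every} matrix that is totally positive with some uniform margin can
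be certified as such from submatrices of bounded size.

\begin{defn}\label{Dmain}
Matrices have their rows and columns indexed by intervals of $\mathbb{Z}$,
which may be infinite. Submatrices are finite, and inequalities between
matrices are entrywise.
\begin{enumerate}
\item Set $c_k := \cos \frac{\pi}{k+1}$ and $\langle n \rangle := \{1,
\dots, n\}$.

\item For a square matrix $B$ with diagonal part $D_B$, let $B^{(x)} := B -
(1-x) D_B$. This is $B$ with its diagonal multiplied by $x$.

\item A non-negative matrix \textit{passes the test $(k,c)$} if $\det
B^{(c)} \geq 0$ for each contiguous square submatrix $B$ of size at most $k$
whose diagonal entries are positive.

\item A non-negative matrix $(a_{ij})$ is a \textit{staircase matrix} if,
whenever $i \leq i'$, $j \leq j'$ and $a_{ij'} a_{i'j} > 0$, all entries in
the rectangle $[i,i'] \times [j,j']$ are positive. Examples are positive
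matrices, and band matrices that are positive inside the band.

\item The \textit{interval hull} $\hull(A,B)$ consists of the matrices $C$
with $I_l \leq C \leq I_u$, where $I_l, I_u$ are the entrywise minimum and
maximum of $A$ and $B$. Its \textit{test matrices} $C^\pm(A,B)$ are the two
matrices that take their entries from $I_l$ and $I_u$ in a checkerboard
pattern.
\end{enumerate}
\end{defn}

Our main result is the following.

\begin{utheorem}\label{ThmA}
Let $k \geq 2$ be an integer.
\begin{enumerate}
\item A matrix with positive entries that passes the test $(k,c_k)$ is
totally positive. More generally, if a staircase matrix passes this test,
then its square submatrices with positive diagonal have positive
determinant, and all its other minors vanish.

\item If $A$ is any real matrix such that $\det B^{(c_k)} \geq 0$ for all
square submatrices $B$ of size at most $k$, then $A$ is totally
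non-negative.

\item The constant is optimal. For each $c \in (c_k,1)$, there is a finite
symmetric Toeplitz matrix $T$ with positive entries that is not $TN$,
although every matrix in $\hull(cT,T)$ is $TP_k$.
\end{enumerate}
\end{utheorem}

\begin{rem}
Since $c_2 = 1/2$, the case $k=2$ is Theorem~\ref{Tkv}. For general $k$ and
a positive matrix, the proof shows that the test has a spectral meaning: the
contiguous submatrices $B$ of size at most $k$ are $TP$, and the eigenvalues
of $D_B^{-1} B$ are at least $1 - c_k \sim \pi^2/(2k^2)$. Neither symmetry
nor bandedness is assumed.
\end{rem}

We next turn to interval hulls, calling a hull $TP_k$ (or $TP$, or $TN$) if
all of its members are. By \cite{CKK}, the minors of order at most $k$ of
$C^\pm(A,B)$ decide whether $\hull(A,B)$ is $TP_k$. The same data control
the minors of every order, on all but a thin layer of the hull. To quantify
this, for a $TP_k$ matrix $A$ let
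\[
R_k(A) := \sup \{ R \geq 1 : \hull(A,RA) \text{ is } TP_k \},
\]
and define $R_\infty(A)$ in the same way using $TP$.

\begin{utheorem}\label{ThmB}
Let $k \geq 2$ be an integer.
\begin{enumerate}
\item If $C^\pm(A,B)$ are $TP_k$, then every matrix $C$ with $c_k^{-1} I_l
\leq C \leq I_u$ is totally positive.

\item Let $\varepsilon_k := \tan^2 \frac{\pi}{2k+2}$. If the two matrices
$\big( (1 \pm (-1)^{i+j} \varepsilon_k)\, a_{ij} \big)$ are $TP_k$, then
$(a_{ij})$ is totally positive.

\item If $A$ is $TP_k$ and $c_k R_k(A) > 1$, then $A$ is totally positive
and
\[
c_k R_k(A) \leq R_\infty(A) \leq R_k(A).
\]
\end{enumerate}
In these statements $c_k$ cannot be increased, nor $\varepsilon_k$
decreased.
\end{utheorem}

\begin{rem}
Dodgson condensation tests an $m \times n$ matrix for $TP_k$ in $O(kmn)$
arithmetic operations. So given $\varepsilon \in (0,1)$, part~(2) uses
$O(mn/\sqrt{\varepsilon})$ operations either to certify that $A$ is $TP$, or
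to exhibit a matrix within entrywise relative distance $\varepsilon$ of $A$
that is not. For fixed accuracy, this is linear in the number of entries.
\end{rem}

Our third result identifies the matrices that these tests can reach. In
their strict form, they detect precisely the interior of the set of $TN$
matrices with respect to uniform relative perturbations. This interior is
also described by a uniform version of sign non-reversal.

\begin{utheorem}\label{ThmC}
For a finite or infinite matrix $A$ with positive entries, the following are
equivalent.
\begin{enumerate}
\item The hull $\hull(A,RA)$ is $TN$ for some $R>1$.

\item There exists $\mu > 0$ such that for every contiguous square submatrix
$B$ and every real vector $y \neq 0$, some coordinate satisfies $y_i (By)_i
> \mu\, b_{ii} y_i^2$.

\item The matrix $A$ passes the test $(k,c)$ for some $k \geq 2$ and some $0
< c < c_k$.

\item The hull $\hull(A,RA)$ is $TP$ for some $R>1$.
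\end{enumerate}
The constants in each assertion can be chosen to depend only on those in any
other, and not on $A$ or its size.
\end{utheorem}

We give two applications in which $k$ must be allowed to be large. The first
says that the constant $4$ in Theorem~\ref{Tkv} can be replaced by any
number greater than $1$, provided the cross ratios
\begin{equation}\label{Ecross}
z_{ij} := \frac{a_{i,j+1}\, a_{i+1,j}}{a_{ij}\, a_{i+1,j+1}}
\end{equation}
vary slowly.

\begin{cor}\label{Cslow}
For every $q>1$ there exists $\delta>0$ with the following property. A
matrix with positive entries is totally positive if, for all $i,j$,
\[
z_{ij} \leq 1/q, \qquad |z_{i+1,j} - z_{ij}| \leq \delta, \qquad |z_{i,j+1}
- z_{ij}| \leq \delta.
\]
In particular, if $\varphi \in C^2([0,1]^2)$ and $\partial_x \partial_y
\varphi > 0$, then $\big( e^{N^2 \varphi(i/N,\, j/N)} \big)_{i,j=0}^N$ is
totally positive for all large $N$.
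\end{cor}

The second extends Hutchinson's theorem to all orders.

\begin{cor}\label{Chut}
Let $f(z) = \sum_{j=0}^N a_j z^j$ have positive coefficients, and put $a_j
:= 0$ for all other $j \in \mathbb{Z}$. Let $B_{l,r} :=
(a_{l+j-i})_{i,j=1}^r$. If for some $k \geq 2$,
\begin{equation}\label{Ehut}
\det B_{l,r}^{(c_k)} \geq 0 \qquad (0 \leq l \leq N,\ 2 \leq r \leq k),
\end{equation}
then $f$ has only real zeros. Conversely, for each $q>1$ there exists $k$,
independent of $N$, such that \eqref{Ehut} holds whenever the zeros $-x_1,
\dots, -x_N$ of $f$ are real and satisfy $x_{j+1} \geq q x_j$.
\end{cor}

For example, when $k=3$ the conditions \eqref{Ehut} read $a_l^2 \geq 2
a_{l-1} a_{l+1}$ and
\[
a_l^3 + 2\sqrt{2}\, \big( a_{l-2} a_{l+1}^2 + a_{l-1}^2 a_{l+2} \big) \geq
4 a_{l-1} a_l a_{l+1} + 2 a_{l-2} a_l a_{l+2}.
\]

Our last result is a test that involves no perturbation. It is written
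directly in the contiguous minors, that is, in the entries of the
condensation matrices of \cite{FGJ}.

\begin{defn}\label{Dtau}
Let $M$ be an $N \times N$ matrix. Write $M[I;J]$ for its submatrix with
rows $I$ and columns $J$, and $M[I] := M[I;I]$. For $1 \leq a \leq b \leq
N$, set
\[
\tau(a,b) := \det M[a..b], \qquad W(a,b) := \det M[a..b-1;\, a+1..b] \cdot
\det M[a+1..b;\, a..b-1].
\]
Empty determinants equal $1$, so that $\tau(a,a-1) = W(a,a) = 1$. Also put
$\tau(a,a-2) := 0$.

If $M$ is $TP_k$, let $T_k(M)$ be the symmetric tridiagonal matrix with
diagonal entries $d_1, \dots, d_N$ and off-diagonal entries $\sqrt{u_1},
\dots, \sqrt{u_{N-1}}$, where $d_1 := m_{11}$ and
\[
u_b := \frac{W(\alpha,b+1)}{W(\alpha,b)}, \qquad d_{b+1} :=
\frac{\tau(\alpha+1,b+1) + u_b\, \tau(\alpha+1,b-1)}{\tau(\alpha+1,b)},
\qquad \alpha := \max(1, b-k+1).
\]
These formulas use only contiguous minors of order at most $k$.
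\end{defn}

\begin{utheorem}\label{ThmD}
Let $k \geq 1$, and let $A \in \mathbb{R}^{m \times n}$ be $TP_k$. Let $M$
range over the $m+n-1$ contiguous square submatrices whose main diagonal is
an entire diagonal of $A$. If every $T_k(M)$ is positive definite, then $A$
is totally positive, and every $T_{k+1}(M)$ is positive definite. For $k
\geq \min(m,n)-1$, the condition is also necessary for total positivity.
\end{utheorem}

The matrix $T_1(M)$ is the symmetrized tridiagonal part of $M$, so the first
of these tests again contains Theorem~\ref{Tkv}.

We close this section with a word on the method. We show that the pivots of
a matrix with positive proper minors obey a branched continued fraction with
non-negative coefficients. This is the recursion for the Green function of a
weighted tree, as in Godsil's treatment of matching polynomials
\cite{Godsil}. Collapsing the levels of the tree turns any counterexample to
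Theorem~\ref{ThmA} into a symmetric tridiagonal one, to which the standard
technique of localization by a sine window applies. Theorem~\ref{ThmA} may
thus be compared with the finite-size criteria of Knabe \cite{Knabe} and
Gosset--Mozgunov \cite{GM} for spectral gaps of spin chains. Those criteria
rest on self-adjointness, which the matrices here do not have.

\section{The proofs}

We will use the following known results.

\begin{theorem}\label{Tknown}
\leavevmode
\begin{enumerate}
\item \textup{(Fekete \cite{FP}, Schoenberg \cite{S55}.)} A matrix is $TP_k$
if its contiguous minors of order at most $k$ are positive.

\item \textup{(Gantmacher--Krein \cite{GK}.)} The eigenvalues of a square
$TN$ matrix are real and non-negative.

\item \textup{(Gale--Nikaido \cite{GN}.)} A square matrix $B$ has positive
principal minors if and only if each real vector $y \neq 0$ has a coordinate
with $y_i (By)_i > 0$.

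\item \textup{(Choudhury--Kannan--Khare \cite{CKK}.)} The hull $\hull(A,B)$
is $TP_k$ if $C^\pm(A,B)$ are $TP_k$.

\item \textup{(Aissen--Schoenberg--Whitney \cite{ASW}.)} A polynomial $\sum
a_j z^j$ with positive coefficients has only real zeros if and only if the
Toeplitz matrix $(a_{j-i})_{i,j \in \mathbb{Z}}$ is $TN$.
\end{enumerate}
\end{theorem}

\subsection{A branched continued fraction for the pivots}

Throughout this subsection, $M$ is an $n \times n$ matrix with $n \geq 2$.
Let $\tau, W$ be as in Definition~\ref{Dtau}, and let $\tau_x, W_x$ be the
same quantities for $M^{(x)}$. The Desnanot--Jacobi (or Dodgson) identity
says that $t = \tau$ solves
\begin{equation}\label{Edodgson}
t(a,b)\, t(a+1,b-1) = t(a,b-1)\, t(a+1,b) - W(a,b) \quad (a<b), \qquad
t(a,a-1) = 1.
\end{equation}
The array $\tau_x$ solves the same equations with $W_x$ in place of $W$.

Total positivity enters through two monotonicity properties of $W$.

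\begin{lemma}\label{Lmono}
\leavevmode
\begin{enumerate}
\item If $M$ is $TN_{n-1}$, then each $W_x(a,b)$ is a non-increasing
function of $x \in (-\infty,1]$.

\item If $M$ is $TP_{n-1}$, then the positive numbers
\[
w(a,b) := \frac{W(a,b+1)}{W(a,b)} \qquad (1 \leq a \leq b < n)
\]
are non-decreasing in $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_x(a,b) := \det M^{(x)}[a..b-1;\, a+1..b]$ and $U := U_1$. The other
factor of $W_x(a,b)$ is the same quantity for $M^T$, so it suffices to study
$U_x$.

(1) The diagonal entries of $M$ lie on the subdiagonal of $M[a..b-1;\,
a+1..b]$. Expand $U_x(a,b)$ in the terms $-(1-x) m_{ii}$. Each such term
occupies a position of odd parity, so the signs cancel:
\[
U_x(a,b) = \sum_{S \subseteq \{a+1, \dots, b-1\}} (1-x)^{|S|} \prod_{i \in
S} m_{ii} \cdot \det M\big[ \{a, \dots, b-1\} \setminus S;\ \{a+1, \dots,
b\} \setminus S \big].
\]
This is a polynomial in $1-x$ with non-negative coefficients.

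(2) For $a<b<n$, the Desnanot--Jacobi identity for $M[a..b;\, a+1..b+1]$
reads
\[
U(a,b+1)\, U(a+1,b) = U(a,b)\, U(a+1,b+1) - \det M[a..b-1;\, a+2..b+1] \cdot
\tau(a+1,b).
\]
Hence $U(a,b+1)/U(a,b) \leq U(a+1,b+1)/U(a+1,b)$.
\end{proof}

Suppose now that $M$ is $TP_{n-1}$. For $1 \leq a \leq h \leq b < n$, define
\[
\gamma(a,h,b) := \begin{cases} w(a,b), & \text{if } h = a,\\ w(h,b) -
w(h-1,b), & \text{if } h > a. \end{cases}
\]
These numbers are non-negative by Lemma~\ref{Lmono}(2). The next lemma is
stated for an arbitrary solution of \eqref{Edodgson}, since we will also
apply it to one that does not consist of minors.

\begin{lemma}\label{Lcf}
Let $1 \leq p \leq q \leq n$. Suppose the numbers $t(a,b)$, $p \leq a \leq b
\leq q$, solve \eqref{Edodgson} and are positive, except possibly for
$t(p,q)$. Define
\[
s(a,b) := \frac{t(a,b)}{t(a,b-1)}, \qquad \xi(a,b) := \frac{1}{s(a,b)} \ \
(b<q), \qquad \xi(b+1,b) := 0.
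\]
Then for $p \leq a \leq b < q$, we have $\xi(a,b) > \xi(a+1,b)$ and
\begin{align}
s(a+1,b+1) - s(a,b+1) &= w(a,b) \big( \xi(a,b) - \xi(a+1,b) \big),
\label{Eslope}\\
s(a,b+1) &= t(b+1,b+1) - \sum_{h=a}^b \frac{\gamma(a,h,b)}{s(h,b)}.
\label{Ecf}
\end{align}
\end{lemma}

\begin{proof}
Divide the equations \eqref{Edodgson} for $(a,b+1)$ and for $(a,b)$ by
$t(a,b)\, t(a+1,b)$. This gives
\[
s(a+1,b+1) - s(a,b+1) = \frac{W(a,b+1)}{t(a,b)\, t(a+1,b)}, \qquad \xi(a,b)
- \xi(a+1,b) = \frac{W(a,b)}{t(a,b)\, t(a+1,b)},
\]
where the second formula also holds for $a=b$ by our conventions. The first
two assertions follow. Now write \eqref{Eslope} with $h$ in place of $a$,
add over $h = a, \dots, b$, and sum by parts to obtain \eqref{Ecf}.
\end{proof}

\subsection{Tridiagonal matrices are extremal}

By a \textit{path matrix} we mean a symmetric tridiagonal matrix $J$ with
zero diagonal and non-negative entries. Its spectral radius $\rho(J)$ is its
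largest eigenvalue. The following proposition is the main step of the paper.

\begin{prop}\label{Ppath}
Let $n \geq 3$, and let $M \in \mathbb{R}^{n \times n}$ be $TN_{n-1}$.
Suppose that $\det M[I] > 0$ for all intervals $I \subsetneq \langle n
\rangle$, but $\det M \leq 0$. Then there is an $n \times n$ path matrix $J$
with the following properties.
\begin{enumerate}
\item $\rho(J) \geq 1$.

\item Let $I \subsetneq \langle n \rangle$ be an interval and $0 < x \leq
1$. If $\det M[I']^{(x)} > 0$ for all intervals $I' \subseteq I$, then
$\rho(J[I]) \leq x$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first three steps we assume that $M$ is $TP_{n-1}$. Replacing $M$ by
$D_M^{-1} M$ affects neither the hypotheses nor the conclusions, so we also
assume $m_{ii} = 1$ for all $i$.\smallskip

\textit{Step 1: Construction of $J$.} Let $\sigma(a,b) := \tau(a,b) /
\tau(a,b-1)$. These numbers are positive, except that $\sigma(1,n) \leq 0$.
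By Lemma~\ref{Lcf},
\begin{equation}\label{Esigma}
\sigma(a,b+1) = 1 - \sum_{h=a}^b \frac{\gamma(a,h,b)}{\sigma(h,b)} \qquad (1
\leq b < n,\ 1 \leq a \leq b+1),
\end{equation}
the sum being empty if $a = b+1$. Define weights $\nu(a,b) \geq 0$ for $1
\leq a \leq b \leq n$, by downward induction on $b$. Put $\nu(1,n) := 1$ and
$\nu(a,n) := 0$ for $a>1$, and for $b<n$ let
\begin{equation}\label{Enu}
\nu(h,b)\, \sigma(h,b)^2 := \sum_{a=1}^h \nu(a,b+1)\, \gamma(a,h,b).
\end{equation}
Note that $\nu(1,b) > 0$ for all $b$. Set
\[
N_b := \sum_{a=1}^b \nu(a,b), \qquad E_b := \sum_{a=1}^b \nu(a,b)\,
\sigma(a,b).
\]
Then $N_b > 0$ for all $b$, and $E_b > 0$ for $b<n$, while $E_n \leq 0$. Let
$J$ be the path matrix with
\[
J_{b,b+1} := \frac{E_b}{\sqrt{N_b N_{b+1}}} \qquad (1 \leq b < n).
\]

We have $E_1 = N_1$. For $b<n$, equations \eqref{Enu} and \eqref{Esigma}
give
\[
E_b = \sum_{a=1}^{b+1} \nu(a,b+1) \sum_{h=a}^b
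\frac{\gamma(a,h,b)}{\sigma(h,b)} = N_{b+1} - E_{b+1}.
\]
So the vector $v := (\sqrt{N_b})_{b=1}^n$ satisfies
\[
v^T J v = 2 \sum_{b=1}^{n-1} E_b = \sum_{b=1}^n N_b - E_n \geq v^T v.
\]
This proves (1).\smallskip

\textit{Step 2: Shrinking the diagonal with $W$ held fixed.} Let $I = [p,q]$
and $x$ be as in (2), so that $\tau_x(a,b) > 0$ for $p \leq a \leq b \leq
q$. We claim that \eqref{Edodgson}, with the \textit{unperturbed} numbers
$W(a,b)$ and the initial values $t(a,a) = x$, has a solution on $I$
satisfying $t(a,b) \geq \tau_x(a,b)$.

We use induction on $b-a$, the case $a=b$ being clear. If the claim holds
for all shorter intervals, then \eqref{Edodgson} defines $t(a,b)$. In the
notation of Lemma~\ref{Lcf}, for $a \leq i < j \leq b$ we have
\[
1 - \frac{W(i,j)}{t(i,j-1)\, t(i+1,j)} = \frac{s(i,j)}{s(i+1,j)}.
\]
The product of these expressions telescopes, and yields
\[
t(a,b) = x^{b-a+1} \prod_{a \leq i < j \leq b} \left( 1 -
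\frac{W(i,j)}{t(i,j-1)\, t(i+1,j)} \right).
\]
The same formula holds with $\tau_x, W_x$ in place of $t, W$, and then all
of its factors are positive. Now $W \leq W_x$ by Lemma~\ref{Lmono}(1), and
the denominators involve only shorter intervals. So each factor for $t$ is
at least the corresponding factor for $\tau_x$, and the claim
follows.\smallskip

\textit{Step 3: The bound on $J[I]$.} Let $s(a,b) > 0$ be the ratios
attached to the solution $t$ of Step 2. Extend them to $a<p$ by setting
$s(a,b) := s(p,b)$ for $b \in I$. Then
\begin{equation}\label{Es}
s(a,b+1) = x - \sum_{h=a}^b \frac{\gamma(a,h,b)}{s(h,b)} \qquad (p \leq b <
q,\ 1 \leq a \leq b+1).
\end{equation}
Indeed, this is trivial for $a = b+1$, and is \eqref{Ecf} for $p \leq a \leq
b$. The case $a<p$ reduces to the case $a=p$, because $\sum_{h=a}^p
\gamma(a,h,b) = w(p,b) = \gamma(p,p,b)$, and $\gamma(a,h,b) = \gamma(p,h,b)$
for $h>p$.

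For $b \in I$, put $S_b := \sum_{a=1}^b \nu(a,b)\, s(a,b) > 0$. Note that
$S_p = x N_p$. Given $y \in \mathbb{R}^I$, write $y_b = \sqrt{N_b}\,
\psi_b$. For $p \leq b < q$ and $h \leq b$, we have
\[
2 \sigma(h,b)\, \psi_b \psi_{b+1} \leq s(h,b)\, \psi_b^2 +
\frac{\sigma(h,b)^2}{s(h,b)}\, \psi_{b+1}^2.
\]
Multiply by $\nu(h,b)$ and sum over $h$. By \eqref{Enu} and \eqref{Es}, the
result is
\[
2 E_b\, \psi_b \psi_{b+1} \leq S_b\, \psi_b^2 + (x N_{b+1} - S_{b+1})\,
\psi_{b+1}^2.
\]
Adding these inequalities over $p \leq b < q$, we obtain
\[
y^T J[I]\, y \leq S_p \psi_p^2 + x \sum_{b=p+1}^q N_b \psi_b^2 - S_q
\psi_q^2 \leq x\, y^T y.
\]
This proves (2).\smallskip

\textit{Step 4: The general case.} For $0 < \eta < 1$, the matrix $G_\eta :=
(\eta^{(i-j)^2})_{i,j=1}^n$ is $TP$, being a rescaled Vandermonde matrix.
The matrix $M$ is $TN_{n-1}$ and has a positive minor of each order less
than $n$. By the Cauchy--Binet formula, $M_\eta := G_\eta M G_\eta$ is
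therefore $TP_{n-1}$, and $\det M_\eta \leq 0$. Let $J_\eta$ be the path
matrix constructed above for $M_\eta$. Its entries are at most $1$, by (2)
with $|I| = 2$ and $x=1$. So $J_\eta$ converges to a path matrix $J$ along
some sequence $\eta \to 0$, and $J$ satisfies (1). If $I$ and $x$ satisfy
the hypothesis of (2) for $M$, then they do so for $M_\eta$ when $\eta$ is
small, since $M_\eta \to M$. Hence $J$ satisfies (2) as well.
\end{proof}

For path matrices, the passage from local to global is a short computation.

\begin{lemma}\label{Lsine}
Let $n \geq k \geq 2$, and let $J \neq 0$ be an $n \times n$ path matrix.
Let $\rho_k(J)$ be the maximum of $\rho(J[I])$ over the intervals $I
\subseteq \langle n \rangle$ with $|I| = k$. Then $\rho_k(J) > c_k\,
\rho(J)$.
\end{lemma}

\begin{proof}
Define $\phi(i) := \sin \frac{\pi i}{k+1}$ for $i \in \langle k \rangle$,
and $\phi(i) := 0$ for all other integers $i$. Since $\phi(i-1) + \phi(i+1)
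= 2 c_k \phi(i)$ on $\langle k \rangle$, we have $\sum_i \phi(i) \phi(i+1) =
c_k \Phi$, where $\Phi := \sum_i \phi(i)^2$. Let $v$ be a unit eigenvector
for $\rho(J)$, and for $l \in \mathbb{Z}$ define $v^l \in \mathbb{R}^n$ by
$v^l_i := \phi(i-l)\, v_i$. Then
\[
c_k \Phi\, \rho(J) = \sum_l (v^l)^T J v^l \leq \rho_k(J) \sum_l \|v^l\|^2 =
\rho_k(J)\, \Phi.
\]
If $v_{i_0}$ is the first nonzero coordinate of $v$, then $v^{i_0-k}$ has
exactly one nonzero coordinate. It contributes zero to the first sum and a
positive amount to the second. As $\rho_k(J) > 0$, the inequality is strict.
\end{proof}

\subsection{The local test for total positivity and total non-negativity}

To allow zero entries, we need Fekete's criterion for staircase matrices.
Results of this type are due to Gasca, Micchelli and Pe\~na \cite{GMP}; we
include a proof of the form that we use.

\begin{lemma}\label{Lstair}
Let $A$ be a staircase matrix.
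\begin{enumerate}
\item A square submatrix of $A$ with a zero on its diagonal is singular.

\item Let $n \geq 2$. Among the square submatrices with positive diagonal,
suppose that those of size less than $n$, and the contiguous ones of size
$n$, have positive determinant. Then so do all those of size $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Submatrices and transposes of staircase matrices are staircase matrices.

(1) Suppose $\prod_i b_{i,\pi(i)} > 0$ for a square submatrix $B$ and a
permutation $\pi$. For each $p$ there are $i \leq p \leq i'$ with $\pi(i')
\leq p \leq \pi(i)$. Hence $b_{pp} > 0$.

(2) Let $B = A[I;J]$ have positive diagonal, where $I = \{i_1 < \dots <
i_n\}$ and $J = \{j_1 < \dots < j_n\}$. We use induction on $(i_n - i_1) +
(j_n - j_1)$. If some $b_{p,p+1} = 0$, then $b_{ij} = 0$ whenever $i \leq p
< j$, as $b_{pp} > 0$. So $B$ is block triangular and $\det B > 0$. The same
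holds if some $b_{p+1,p} = 0$.

Otherwise, we may assume after transposing that there is an integer $j^*
\notin J$ with $j_1 < j^* < j_n$. Put $K := J \cup \{j^*\}$ and $I' := I
\setminus \{i_n\}$, and write $\Delta(I,J) := \det A[I;J]$. The three-term
Pl\"ucker relation gives
\[
\Delta(I,J)\, \Delta(I', K \setminus \{j_1,j_n\}) = \Delta(I, K \setminus
\{j_1\})\, \Delta(I', J \setminus \{j_n\}) + \Delta(I, K \setminus
\{j_n\})\, \Delta(I', J \setminus \{j_1\}).
\]
Row $i_p$ of $A$ is positive in all columns from $j_{p-1}$ to $j_{p+1}$,
where $j_0 := j_1$ and $j_{n+1} := j_n$. The $p$th element of each column
set above lies in this range, so all six submatrices have positive diagonal.
The five minors other than $\Delta(I,J)$ are then positive, by hypothesis or
by induction. Hence $\Delta(I,J) > 0$.
\end{proof}

The next proposition is the first part of Theorem~\ref{ThmA}, with an
addition that will be needed for Theorem~\ref{ThmC}.

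\begin{prop}\label{Pmain}
Let $k \geq 2$ and $0 < c \leq c_k$, and suppose the staircase matrix $A$
passes the test $(k,c)$. Let $M$ be an $n \times n$ submatrix with positive
diagonal. Then $\det M > 0$. If moreover $M$ is contiguous and $n \leq k$,
then all zeros of the polynomial $x \mapsto \det M^{(x)}$ are real and at
most $c$.
\end{prop}

\begin{proof}
If $B$ is $TN$ with positive diagonal, then by Theorem~\ref{Tknown}(2),
\begin{equation}\label{Eroots}
\det B^{(x)} = \det D_B \cdot \prod_i (x - 1 + \lambda_i),
\end{equation}
where $\lambda_i \geq 0$ are the eigenvalues of $D_B^{-1} B$. So the zeros
of this polynomial are real and at most $1$.

We use induction on $n$, the case $n=1$ being clear. Let $n \geq 2$. By the
induction hypothesis and Lemma~\ref{Lstair}(1), $A$ is $TN_{n-1}$. By
Lemma~\ref{Lstair}(2), we may assume that $M$ is contiguous.

First suppose $n \leq k$, and consider
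\[
g(x) := \tau_x(1,n-1)\, \tau_x(2,n) - W_x(1,n) = \det M^{(x)} \cdot
\tau_x(2,n-1).
\]
By the induction hypothesis, $\tau_x(1,n-1)$ and $\tau_x(2,n)$ are
non-negative and strictly increasing on $[c,1]$, and $\tau_x(2,n-1)$ is
positive on $(c,1]$. By Lemma~\ref{Lmono}(1), $g$ is strictly increasing on
$[c,1]$. The test gives $g(c) \geq 0$, so $\det M^{(x)} > 0$ for $c < x \leq
1$. In particular $\det M > 0$ and $M$ is $TN$. The assertion about the
zeros now follows from \eqref{Eroots}.

Next suppose $n>k$, and assume for contradiction that $\det M \leq 0$. Let
$J$ be the path matrix given by Proposition~\ref{Ppath}. By the induction
hypothesis, part (2) of that proposition applies to every interval of size
$k$ and every $x \in (c,1]$. Thus
\begin{equation}\label{Econtra}
\rho_k(J) \leq c, \qquad \rho(J) \geq 1.
\end{equation}
Since $c \leq c_k$, this contradicts Lemma~\ref{Lsine}.
\end{proof}

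\begin{proof}[Proof of Theorem~\ref{ThmA}]
Part (1) follows from Proposition~\ref{Pmain} and Lemma~\ref{Lstair}(1).

For part (2) we may assume that $A$ is finite and has no zero row or column.
Its entries are non-negative, by the hypothesis for size $1$. For any $r
\times r$ matrix $B$ and scalars $x,c$, we have
\begin{equation}\label{Eexpand}
\det B^{(x)} = \sum_{S \subseteq \langle r \rangle} (x-c)^{|S|} \prod_{i \in
S} b_{ii} \cdot \det B[\langle r \rangle \setminus S]^{(c)}.
\end{equation}
Taking $x=1$ and $c = c_k$ shows that $A$ is $TN_2$.

We check that $A$ is a staircase matrix. If $i \leq i'$, $j \leq j'$ and
$a_{ij'} a_{i'j} > 0$, then all four corners of the rectangle are positive,
since $A$ is $TN_2$. So it suffices to show that the positive entries in
each row, and by symmetry in each column, are consecutive. Let $a_{ij},
a_{ij'} > 0$ and $j<q<j'$, and choose $p$ with $a_{pq} > 0$. If $p \leq i$,
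then $a_{pj} a_{iq} \geq a_{pq} a_{ij} > 0$. If $p>i$, then $a_{iq} a_{pj'}
\geq a_{ij'} a_{pq} > 0$. In both cases $a_{iq} > 0$. Now part (1) shows
that $A$ is $TN$.

For part (3) we perturb a tridiagonal matrix, as is done for $k=2$ in
\cite{KV}. Choose $\beta$ with $1 < 2\beta < c/c_k$, and then $n$ with $2
\beta c_n > 1$. Let $e(j) := \max(|j|-1,0)^2$, and let $T$ be the $n \times
n$ matrix with unit diagonal and off-diagonal entries $\beta \eta^{e(j-i)}$.
As $\eta \to 0^+$, it tends to a tridiagonal matrix with least eigenvalue $1
- 2 \beta c_n < 0$. So $T$ is not $TN$ for small $\eta$.

Let $B$ be a contiguous $r \times r$ submatrix of a member of $\hull(cT,T)$,
with $r \leq k$, whose main diagonal lies on the diagonal $j-i=l$. Suppose
first that $l=0$. Up to $O(\eta)$, the matrix $B$ is tridiagonal, with
diagonal entries at least $c$ and off-diagonal entries in $[0,\beta]$.
Symmetrizing this tridiagonal matrix gives $\det B \geq (c - 2 \beta c_k)^r
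- O(\eta)$.

Suppose next that $l \neq 0$. The convex sequence $e$ has a supporting line
that touches it only at $l$. Since $\sum_i (\pi(i) - i) = 0$ for each
permutation $\pi$, it follows that $\sum_i e(l + \pi(i) - i) > r\, e(l)$
unless $\pi$ is the identity. So the diagonal term dominates $\det B$ as
$\eta \to 0^+$.

In both cases $\det B > 0$ for small $\eta$, uniformly over the hull. By
Theorem~\ref{Tknown}(1), $\hull(cT,T)$ is $TP_k$.
\end{proof}

\begin{rem}
The proof also identifies the best constant for each finite order $n>k$. Let
\[
\kappa(n,k) := \min \{ \rho_k(J) : J \text{ is an } n \times n \text{ path
matrix with } \rho(J) = 1 \}.
\]
Padding $J$ with zeros shows that $\kappa(n,k)$ is non-increasing in $n$. If
$0 < c < \kappa(n,k)$, then \eqref{Econtra} is impossible in sizes up to
$n$. So in a staircase matrix passing the test $(k,c)$, all minors of order
at most $n$ with positive diagonal are positive. This fails for $c =
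\kappa(n,k)$: if $J$ attains the minimum, then $\mathrm{Id} + J$ is a
singular staircase matrix that passes the test. For $k=2$ the minimum is
attained when the off-diagonal entries of $J$ are equal. Thus $\kappa(n,2) =
1/(2c_n)$, which recovers the constant $4 \cos^2 \frac{\pi}{n+1}$ found in
\cite{KV} for $n \times n$ matrices.
\end{rem}

\subsection{Interval hulls, and the matrices detected by local tests}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
(1) The hull is $TP_k$ by Theorem~\ref{Tknown}(4), so its members have
positive entries. Multiplying any set of entries of $C$ by $c_k$ produces a
member of the hull. Hence $C$ passes the test $(k,c_k)$, and is $TP$ by
Theorem~\ref{ThmA}.

(2) Let $A := (a_{ij})$. The two given matrices are the test matrices of
$\hull((1 - \varepsilon_k) A, (1 + \varepsilon_k) A)$. Since $(1 -
\varepsilon_k)/(1 + \varepsilon_k) = c_k$, part (1) applies to $C = (1 +
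\varepsilon_k) A$.

(3) Let $1/c_k \leq R < R_k(A)$. If $C \in \hull(A, c_k R A)$, then part (1)
for the hull $\hull(A,RA)$ applies to $c_k^{-1} C$. So $\hull(A, c_k R A)$
is $TP$, which gives the lower bound. The upper bound is trivial.

The matrices $T$ of Theorem~\ref{ThmA}(3) show that the constants are
optimal in all three parts.
\end{proof}

The next two proofs use the following observation. Let $B$ be a square
matrix with positive entries, and $\pi$ a permutation. Then
\begin{equation}\label{Emonomial}
\prod_i \frac{b_{i,\pi(i)}}{b_{ii}} \quad \text{is a monomial in the cross
ratios \eqref{Ecross} of } B.
\end{equation}
Indeed, $\pi$ can be sorted by repeatedly exchanging an inverted pair. For
$i<i'$ and $j<j'$, the ratio $b_{ij'} b_{i'j} / (b_{ij} b_{i'j'})$ is the
product of the $z_{pq}$ with $i \leq p < i'$ and $j \leq q < j'$.

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Assume (1), and let $B$ be a square submatrix of $A$. Then $R\, B^{(1/R)}$
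is a submatrix of a member of the hull, so $B^{(1/R)}$ is $TN$. Fix $0 < \mu
< 1 - 1/R$. By \eqref{Eexpand}, all principal minors of $B^{(1-\mu)} = B -
\mu D_B$ are positive. Now (2) follows from Theorem~\ref{Tknown}(3).

Assume (2). The case of size $1$ shows that $\mu < 1$. By
Theorem~\ref{Tknown}(3), $A$ passes the test $(k,1-\mu)$ for every $k$.
Choosing $k$ with $c_k > 1-\mu$ gives (3).

Assume (3). By Proposition~\ref{Pmain}, $A$ is $TP$, and each contiguous
submatrix $B$ of size $r \leq k$ satisfies
\[
\det B^{(c_k)} \geq (c_k - c)^r \det D_B \geq (c_k - c)^k \det D_B.
\]
The cross ratios of $B$ are less than $1$. So by \eqref{Emonomial}, each of
the $r!$ terms in $\det B^{(c_k)}$ has modulus at most $\det D_B$.
Multiplying the entries of $B$ by factors in $[1,R]$ therefore changes $\det
B^{(c_k)}$ by at most $k!\, (R^k - 1) \det D_B$. Choose $R>1$ with $k!\,
(R^k - 1) \leq (c_k - c)^k$. Then every member of $\hull(A,RA)$ passes the
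test $(k,c_k)$, and Theorem~\ref{ThmA} gives (4).

Finally, $(4) \implies (1)$ is trivial. None of the choices above depends on
$A$.
\end{proof}

\subsection{Slowly varying matrices and real-rooted polynomials}

\begin{proof}[Proof of Corollary~\ref{Cslow}]
For $0 < z \leq 1/q$, the Jacobi triple product gives
\[
\sum_{j \in \mathbb{Z}} z^{j^2/2} e^{\mathrm{i} j \theta} = \prod_{j \geq 1}
(1 - z^j)\, \big| 1 + z^{j-1/2} e^{\mathrm{i} \theta} \big|^2 \geq \mu :=
\prod_{j \geq 1} (1 - q^{-j}) (1 - q^{1/2-j})^2 > 0.
\]
So the eigenvalues of every finite matrix $(z^{(i-j)^2/2})_{i,j=1}^r$ are at
least $\mu$. All cross ratios of this matrix equal $z$. Fix $k \geq 2$ with
$c_k > 1 - \mu$.

By \eqref{Emonomial}, for an $r \times r$ matrix $B$ with positive entries,
$\det B^{(c_k)} / \det D_B$ is a fixed polynomial $P_r$ in the cross ratios
of $B$. We have just seen that $P_r(z, \dots, z) \geq (c_k - 1 + \mu)^r > 0$
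for $0 < z \leq 1/q$. The polynomials $P_2, \dots, P_k$ are uniformly
continuous on bounded sets. So there exists $\delta>0$ such that they are
positive whenever their arguments lie in $(0,1/q]$ and differ pairwise by at
most $2k\delta$. With this $\delta$, a matrix as in the statement passes the
test $(k,c_k)$, and Theorem~\ref{ThmA} applies.

For the last assertion, $-\log z_{ij}$ is the mean of $\partial_x \partial_y
\varphi$ over the square $[\frac{i}{N}, \frac{i+1}{N}] \times [\frac{j}{N},
\frac{j+1}{N}]$. This derivative is uniformly continuous and has a positive
minimum, so the hypotheses hold for a fixed $q>1$ and all large $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Chut}]
The staircase matrix $(a_{j-i})_{i,j \in \mathbb{Z}}$ passes the test
$(k,c_k)$ exactly when \eqref{Ehut} holds. So the first assertion follows
from Theorems~\ref{ThmA} and \ref{Tknown}(5).

For the converse, let $y_j := \sqrt{x_j x_{j+1}}$ for $1 \leq j < N$. The
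separation of the zeros gives
\[
\frac{|f(-y_j)|}{f(y_j)} = \prod_{i=1}^N \frac{|x_i - y_j|}{x_i + y_j} \geq
\varepsilon := \prod_{i \geq 1} \left( \frac{1 - q^{1/2-i}}{1 + q^{1/2-i}}
\right)^2 > 0.
\]
Choose $k \geq 2$ with $1 - c_k < \varepsilon$. For $0 \leq l \leq N$, let
$f_l(z) := f(z) - (1-c_k) a_l z^l$. Since $a_l y_j^l \leq f(y_j)$, the
polynomials $f_l$ and $f$ have the same sign at each $-y_j$. They also have
the same sign at $0$ and near $-\infty$. These signs alternate, so $f_l$ has
$N$ real zeros. By Theorem~\ref{Tknown}(5), its Toeplitz matrix is $TN$. As
$B_{l,r}^{(c_k)}$ is a submatrix of that matrix, \eqref{Ehut} follows.
\end{proof}

\subsection{The nested tridiagonal tests}

Lemmas~\ref{Lmono} and \ref{Lcf} say that each pivot is a convex function of
the preceding one. The last proof bounds this function below by a line.

\begin{proof}[Proof of Theorem~\ref{ThmD}]
Suppose that every $T_k(M)$ is positive definite. For a given $M$, this
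means that the pivots
\[
p_1 := d_1, \qquad p_{b+1} := L_b(1/p_b), \qquad \text{where } L_b(\xi) :=
d_{b+1} - u_b\, \xi,
\]
are positive. As before, write $\sigma(a,b) := \tau(a,b)/\tau(a,b-1)$ and
$\xi(a,b) := 1/\sigma(a,b)$, with $\xi(b+1,b) := 0$.

We show by induction on $r>k$ that $A$ is $TP_r$, assuming that it is
$TP_{r-1}$. Each contiguous $r \times r$ submatrix of $A$ has the form
$M[a..a+r-1]$ for one of the matrices $M$. Let $b \geq 1$ satisfy $a-1 \leq
b < a+r-1$, and let $\alpha$ be as in Definition~\ref{Dtau}. The interval
$[\min(a,\alpha), b+1]$ has at most $r$ elements, so Lemmas~\ref{Lmono}(2)
and \ref{Lcf} apply to the corresponding principal submatrix of $M$.
Consider the points
\[
Q_h := \big( \xi(h,b),\, \sigma(h,b+1) \big), \qquad h = b+1, b, \dots,
\min(a,\alpha).
\]
They are listed from left to right, and by \eqref{Eslope} the segment from
$Q_{h+1}$ to $Q_h$ has slope $-w(h,b)$. So they lie on the graph of a convex
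piecewise linear function. By definition, $L_b$ is the line through
$Q_{\alpha+1}$ and $Q_\alpha$. Hence
\begin{equation}\label{Etangent}
\sigma(a,b+1) \geq L_b(\xi(a,b)),
\end{equation}
with equality if $a = \alpha$.

Taking $b = a-1$ gives $\sigma(a,a) \geq d_a \geq p_a$, which also holds for
$a=1$ by definition. Since each $L_b$ is decreasing, \eqref{Etangent} now
gives $\sigma(a,b) \geq p_b > 0$ successively for $b = a, \dots, a+r-1$.
Thus $\tau(a,a+r-1) > 0$. By Theorem~\ref{Tknown}(1), $A$ is $TP_r$, and so
$A$ is $TP$.

Now let $L'_b$ and $p'_b$ be the lines and pivots for $T_{k+1}(M)$. Either
$L'_b = L_b$, or $L'_b$ is the line through $Q_\alpha$ and $Q_{\alpha-1}$.
In both cases $L'_b(\xi) \geq L_b(\xi)$ for $\xi \geq \xi(\alpha,b)$. We
showed above that $\sigma(1,b) \geq p_b$, so $1/p_b \geq \xi(1,b) \geq
\xi(\alpha,b)$. (If $M$ has size at most $k$, then $T_{k+1}(M) = T_k(M)$ and
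there is nothing to prove.) If $p'_b \geq p_b$, it follows that
\[
p'_{b+1} = L'_b(1/p'_b) \geq L'_b(1/p_b) \geq L_b(1/p_b) = p_{b+1}.
\]
As $p'_1 = p_1$, the matrix $T_{k+1}(M)$ is positive definite.

Finally, let $A$ be $TP$ and $k \geq \min(m,n)-1$. Then $\alpha = 1$ for all
$b$, so \eqref{Etangent} holds with equality for $a=1$. Hence $p_b =
\sigma(1,b) > 0$ for all $b$.
\end{proof}

\end{document}
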